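\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{f}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\sk}{\vskip 0.2cm}

\begin{document}

\title[]{Non-archimedean monoids and Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 AMS classification:} 54H15, 22A15, 54D35}

\begin{abstract}
A topological monoid $S$ is left non-archimedean if it embeds equivariantly into a Stone space on which it acts continuously from the left. We give a short proof of the characterization of these monoids due to Megrelishvili and Shlossberg, with all its nine conditions and all its weight estimates. For a suitable clopen base $B$ of $S$, the usual embedding of $S$ into the Cantor cube $\Z_2^B$ factors through $B^B$ and $\End(\Z_2^B)$. This yields the compactification and the representations of $S$ simultaneously. Samuel compactifications, the factorization theorem for actions and the duality theorems are not needed. From harmonic analysis we use only that characters separate the points of a compact abelian group.
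\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the open subgroups of a topological group form a neighborhood base at the identity, the group is called \textit{non-archimedean} (NA). Automorphism groups of countable structures are the standard examples. Many descriptions of this class are collected in \cite{MS1}.

Megrelishvili and Shlossberg \cite{MS} carried the notion over to monoids. In their terminology, a topological monoid $S$ is \textit{left non-archimedean} (l-NA) if there are a Stone space $Y$, a continuous action $S \times Y \to Y$ and a dense topological embedding $\nu \colon S \to Y$ such that $\nu(st)=s\nu(t)$ for all $s,t \in S$. It is \textit{right non-archimedean} (r-NA) if the opposite monoid $S^{op}$ is l-NA.

Our aim is a simple proof of their main result. The notation is explained in Section \ref{s:prelim} and the proof is given in Section \ref{s:cubes}.

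\begin{thm} \label{t:main} \cite[Theorem 1.1]{MS}
For a topological monoid $S$, each of the conditions below implies all the others.
\begin{enumerate}
\item $S$ is l-NA.
\item $S$ embeds into $C(Y,Y)$ for a Stone space $Y$ (with $w(Y)=w(S)$).
\item $S^{op}$ embeds into $\End_R(B)$ for a discrete Boolean ring $B$ (with $|B| \leq w(S)$).
\item $S^{op}$ embeds into $D^D$ for a discrete set $D$ (with $|D| \leq w(S)$).
\item $S^{op}$ embeds into $\Theta(M,d)$ for an ultra-metric space $(M,d)$ (with $w(M) \leq w(S)$).
\item Some family of right nonexpansive ultra-pseudometrics generates a uniformity compatible with the topology of $S$.
\item $S$ embeds into $\Unif(Y,Y)$ for an NA uniform space $Y$.
\item $S$ embeds into $\End(K)$ for a profinite Boolean group $K$ (with $w(K) \leq w(S)$).
\item $S$ embeds into $\End(K)$ for a compact abelian group $K$ (with $w(K) \leq w(S)$).
\end{enumerate}
This remains true if any of the estimates in parentheses are deleted.
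\end{thm}

The proof in \cite{MS} has three substantial parts. The compactification is obtained from saturated uniformities, equiuniform actions and their extension to Samuel compactifications \cite[Sections 3 and 4]{MS}. Its weight is reduced by a factorization theorem, proved by an induction on uniform coverings \cite[Theorem 6.3]{MS}. The endomorphism monoids are handled by Stone and Pontryagin duality \cite[Remark 5.3 and Theorem 5.4]{MS}.

We use one construction instead. Call $A \subset S$ \textit{smooth} if the set $s^{-1}A=\{x \in S: sx \in A\}$ is a locally constant function of $s$, and consider the condition
\begin{enumerate}
\item[(0)] \textit{The smooth subsets form a base of the topology of $S$.}
\end{enumerate}
A smooth set has at most $w(S)$ translates $s^{-1}A$. Hence (0) provides a base $B$ of cardinality at most $w(S)$ which is a translation invariant Boolean ring. This settles the weight estimates before any compact space is built. The classical embedding of $S$ into $\Z_2^B$ by characteristic functions is then a composition of three continuous maps
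$$
S \longrightarrow B^B \longrightarrow \End(\Z_2^B) \longrightarrow \Z_2^B.
$$
So the maps from $S$ to the two middle terms are automatically topological embeddings, and the closure of $S$ in the last term is the required compactification. Conversely, each of the nine conditions leads to (0) through right congruences. For (9), and only there, we need the existence of enough characters.

The same construction gives universal monoids of every infinite weight. Part (1) below and the universality of $C(2^{\omega},2^{\omega})$ form \cite[Theorem 1.2]{MS}.

\begin{thm} \label{t:univ}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\kappa^{\kappa}$ is an r-NA monoid of weight $\kappa$ into which every r-NA monoid of weight at most $\kappa$ embeds.
\item $\End(\Z_2^{\kappa})$ and $C(2^{\kappa},2^{\kappa})$ are l-NA monoids of weight $\kappa$ into which every l-NA monoid of weight at most $\kappa$ embeds.
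\end{enumerate}
\end{thm}

Several ingredients come from earlier work. Condition (0) defines the \textit{right powder monoids} of Rogers \cite[Definition 2.16]{Rog}, who studied the action $A \mapsto s^{-1}A$ for the purposes of topos theory. Apart from the cardinality estimate, the two lemmas of Section \ref{s:smooth} are in substance contained in \cite[Section 2]{Rog}. In the language of two-valued right uniformly continuous functions, (0) also occurs in \cite[Proposition 4.5]{MS}, where it is shown to imply (1) by means of the Samuel compactification. One-sided congruences, together with a count of their classes, were used to describe submonoids of $\omega^{\omega}$ by Bodirsky and Schneider \cite{BS}; see also \cite[Theorem 5.5]{Ell}. For groups, the action on a Cantor cube by permuting coordinates appears in the proof of \cite[Theorem 5.1]{MS1}. The formal implications in Step 2 of our proof, other than the trivial (2) $\Rightarrow$ (7), are as in \cite{MS}.

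Our contribution is the combination of these ideas in Proposition \ref{p:cube}, and the short route through all nine conditions which it allows. No result of the papers just mentioned is assumed.

\sk
\section{Preliminaries and some monoids of maps} \label{s:prelim}

Spaces are Hausdorff, and a \textit{Stone space} is a compact space with a base of clopen sets. The \textit{weight} $w(X)$ is the least infinite cardinal $\kappa$ such that $X$ has a base of cardinality at most $\kappa$ (see Remark \ref{r:finite} about finite monoids). Actions and homomorphisms respect the identity $e$. One topological monoid \textit{embeds} into another if there is a homomorphism from the first to the second which is a topological embedding.

A uniformity is NA if it has a base of equivalence relations. An \textit{ultra-pseudometric} is a pseudometric $\rho$ with $\rho(x,z) \leq \max\{\rho(x,y),\rho(y,z)\}$. On a monoid, $\rho$ is \textit{right nonexpansive} if $\rho(su,tu) \leq \rho(s,t)$ for all $s,t,u$.

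\subsection{Pointwise convergence}
The following monoids, under composition, carry the topology of pointwise convergence: the monoid $D^D$ of all selfmaps of a discrete set $D$, the monoid $\End_R(B) \subset B^B$ of ring endomorphisms of a discrete ring $B$, and the monoid $\Theta(M,d)$ of $1$-Lipschitz selfmaps of a metric space. It will not matter whether ring endomorphisms are required to be unital.

\subsection{Uniform convergence}
The monoid $\Unif(Y,Y)$ of uniformly continuous selfmaps of a uniform space $Y$ carries the topology of uniform convergence. For compact $Y$ it is the monoid $C(Y,Y)$ of continuous selfmaps with the compact-open topology, and continuous actions $S \times Y \to Y$ correspond to continuous homomorphisms $S \to C(Y,Y)$. The uniformity of a Stone space is NA, since the finite clopen partitions give a base. For a compact group $K$, the continuous endomorphisms form a topological submonoid $\End(K)$ of $C(K,K)$.

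\subsection{Three standard facts}

\begin{f} \label{f:cancel}
If $f \colon X \to Y$ and $g \colon Y \to Z$ are continuous and $g \circ f$ is a topological embedding, then so is $f$.
\end{f}

Indeed, $(g \circ f)^{-1} \circ g$ is a continuous inverse of $f$ on $f(X)$.

\begin{f} \label{f:base} \cite[Theorem 1.1.15]{Eng}
Every base of a space $X$ contains a base of cardinality at most $w(X)$.
\end{f}

\begin{f} \label{f:char} \cite[Theorem 22.17]{HR}
For every nonzero element $x$ of a compact abelian group $K$ there is a character, that is, a continuous homomorphism $\chi$ from $K$ to the unit circle $\T$, with $\chi(x) \neq 1$.
\end{f}

\sk
\section{Smooth subsets of monoids} \label{s:smooth}

Let $S$ be a topological monoid. Its power set $\mathcal P(S)$ is a unital Boolean ring under symmetric difference and intersection. Every map $A \mapsto s^{-1}A$ is a unital endomorphism of this ring, and
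\begin{equation} \label{eq:action}
e^{-1}A=A, \qquad (st)^{-1}A=t^{-1}(s^{-1}A).
\end{equation}
Writing $1_A \colon S \to \Z_2$ for the characteristic function of $A$, we also have
\begin{equation} \label{eq:e}
1_{s^{-1}A}(e)=1_A(s).
\end{equation}

\begin{defin}
A subset $A \subset S$ is \textit{smooth} if its orbit map $S \to \mathcal P(S)$, $s \mapsto s^{-1}A$, is locally constant. The sets $s^{-1}A$ are the \textit{translates} of $A$.
\end{defin}

\begin{lem} \label{l:smooth} \
\begin{enumerate}
\item Smooth sets are clopen.
\item They form a unital subring of $\mathcal P(S)$ which is closed under taking translates.
\item A smooth set has at most $w(S)$ translates.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $A$ is smooth, then $1_A$ is locally constant by \eqref{eq:e}.

(2) The orbit map of the set $S$ is constant. The orbit maps of $A \cap A'$ and $A \triangle A'$ are constant on any set on which those of $A$ and $A'$ are. The orbit map of $s^{-1}A$ is, by \eqref{eq:action}, the continuous map $t \mapsto st$ followed by the orbit map of $A$.

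(3) The nonempty fibers of the orbit map are pairwise disjoint open subsets of $S$.
\end{proof}

An equivalence relation $\sigma$ on $S$ is a \textit{right congruence} if $(s,t) \in \sigma$ implies $(sx,tx) \in \sigma$ for all $x \in S$. We denote the class of $s$ by $\sigma[s]$. Let us say that a family $\Sigma$ of equivalence relations \textit{determines the topology} of $S$ if, for each $s \in S$, the finite intersections of the classes $\sigma[s]$, $\sigma \in \Sigma$, form a neighborhood base at $s$.

\begin{lem} \label{l:congr}
If a family of right congruences determines the topology of $S$, then $S$ satisfies {\rm (0)}.
\end{lem}
\begin{proof}
Let $A$ be a class of a member $\sigma$ of the family. If $(s,t) \in \sigma$, then $sx \in A \Leftrightarrow tx \in A$ for all $x$, that is, $s^{-1}A=t^{-1}A$. Thus the orbit map of $A$ is constant on the neighborhood $\sigma[s]$ of any point $s$, and $A$ is smooth. Finite intersections of such classes are smooth and open by Lemma \ref{l:smooth}.
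\end{proof}

\sk
\section{Using Cantor cubes} \label{s:cubes}

\begin{prop} \label{p:cube}
If $S$ satisfies {\rm (0)}, then it satisfies conditions {\rm (1)}, {\rm (3)} and {\rm (8)} of Theorem \ref{t:main}, estimates included. The Stone space $Y$ in {\rm (1)} can be chosen with $w(Y)=w(S)$.
\end{prop}
\begin{proof}
By Fact \ref{f:base}, $S$ has a base consisting of at most $w(S)$ smooth sets. Let $B$ be the unital subring of $\mathcal P(S)$ generated by all their translates. By \eqref{eq:action} and Lemma \ref{l:smooth}, $B$ is a base of smooth sets, it is closed under taking translates, and $|B| \leq w(S)$.

Give $B$ the discrete topology and let $K:=\Z_2^B$ be the group of \textit{all} functions $B \to \Z_2$ with the product topology. It is a profinite Boolean group and $w(K) \leq w(S)$. Define $p \in K$ by $p(A):=1_A(e)$, and consider the maps
$$
S \xrightarrow{\ \alpha\ } B^B \xrightarrow{\ \beta\ } \End(K) \xrightarrow{\ \gamma\ } K,
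$$
$$
\alpha(s)(A):=s^{-1}A, \qquad \beta(f)(x):=x \circ f, \qquad \gamma(g):=g(p).
$$
Here $\beta(f)$ is a continuous endomorphism because each of its coordinates is a coordinate projection.

All three maps are continuous. For $\alpha$ this is the smoothness of the members of $B$. For $\beta$, note that if $f$ and $f'$ agree on a finite set $F \subset B$, then so do $x \circ f$ and $x \circ f'$ for every $x \in K$. The map $\gamma$ is an evaluation.

By \eqref{eq:e}, the composition $\nu:=\gamma \circ \beta \circ \alpha$ is given by
$$
\nu(s)(A)=p(s^{-1}A)=1_A(s).
$$
Since $B$ is a base of a Hausdorff space, $\nu$ is injective. It maps each $A \in B$ onto the relatively open set $\{x \in \nu(S): x(A)=1\}$. Hence $\nu$ is a topological embedding. By Fact \ref{f:cancel}, so are $\alpha$ and $h:=\beta \circ \alpha$.

Both $\alpha$ and $\beta$ preserve the identity and reverse products. Therefore $\alpha$ embeds $S^{op}$ into $\End_R(B)$, which is (3), and $h$ embeds $S$ into $\End(K)$, which is (8).

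Finally, $h$ defines a continuous action of $S$ on $K$, and $s\nu(t)=h(s)h(t)(p)=\nu(st)$. So the closure $Y$ of $\nu(S)$ in $K$ is an invariant Stone space, which proves (1). Moreover, $w(S) \leq w(Y) \leq w(K) \leq w(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
We establish three cycles:
\begin{gather*}
(0) \Rightarrow (1) \Rightarrow (2) \Rightarrow (7) \Rightarrow (0), \\
(0) \Rightarrow (3) \Rightarrow (4) \Rightarrow (5) \Rightarrow (6) \Rightarrow (0), \\
(0) \Rightarrow (8) \Rightarrow (9) \Rightarrow (0).
\end{gather*}
The estimates are supplied by Step 1 and are passed along in Step 2, but no implication depends on them. Thus the theorem follows both with and without them.

\sk
\noindent \textit{Step 1. From} (0) \textit{to} (1), (3) \textit{and} (8). This is Proposition \ref{p:cube}.

\sk
\noindent \textit{Step 2. Formal implications.}

(1) $\Rightarrow$ (2) Keep the same $Y$. The action gives a continuous homomorphism $S \to C(Y,Y)$ whose composition with the evaluation at $\nu(e)$ is $\nu$. Apply Fact \ref{f:cancel}.

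(2) $\Rightarrow$ (7) A Stone space $Y$ is an NA uniform space with $\Unif(Y,Y)=C(Y,Y)$.

(3) $\Rightarrow$ (4) $\Rightarrow$ (5) Take $D:=B$, and then $M:=D$ with the $\{0,1\}$-valued metric $d$, for which $\Theta(M,d)=D^D$.

(5) $\Rightarrow$ (6) View the embedding as a right action of $S$ on $M$. The ultra-pseudometrics $\rho_m(s,t):=d(ms,mt)$, $m \in M$, generate the pointwise topology, and $\rho_m(su,tu)=d((ms)u,(mt)u) \leq \rho_m(s,t)$.

(8) $\Rightarrow$ (9) Keep the same $K$.

\sk
\noindent \textit{Step 3. Back to} (0). By Lemma \ref{l:congr}, it suffices in each case to find right congruences which determine the topology.

(6) $\Rightarrow$ (0) Take the relations $\{(s,t): \rho(s,t)<r\}$, where $r>0$ and $\rho$ belongs to the given family. They determine the topology by assumption. They are equivalence relations by the strong triangle inequality, and right congruences because $\rho$ is right nonexpansive.

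(7) $\Rightarrow$ (0) Let $S \subset \Unif(Y,Y)$. For each entourage $\varepsilon$ of $Y$ which is an equivalence relation, take the equivalence relation
$$
\{(s,t) \in S \times S: (sy,ty) \in \varepsilon \ \text{ for all } y \in Y\}.
$$
Substituting $uy$ for $y$, where $u \in S$, shows that it is a right congruence. These relations determine the topology by the definition of uniform convergence.

(9) $\Rightarrow$ (0) Let $S \subset \End(K)$. For each character $\chi$ of $K$ take the right congruence
$$
\sigma_{\chi}:=\{(s,t) \in S \times S: \chi \circ s=\chi \circ t\}.
$$
The sets $N(s,U):=\{t \in S: (t-s)(K) \subset U\}$, where $U$ is an open neighborhood of $0$ in $K$, form a neighborhood base at $s$. As $K$ is abelian, $t-s$ is an endomorphism, so $\chi((t-s)(K))$ is a subgroup of $\T$. The open right half of $\T$ contains no nontrivial subgroup. Hence
$$
\sigma_{\chi}[s]=N(s,\{x \in K: \operatorname{Re} \chi(x)>0\}),
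$$
which is a neighborhood of $s$. Now let $U$ be any open neighborhood of $0$. By Fact \ref{f:char}, the open sets $K \setminus \ker \chi$ cover the compact set $K \setminus U$. So there are characters $\chi_1,\dots,\chi_n$ with $\bigcap_i \ker \chi_i \subset U$, and then $\bigcap_i \sigma_{\chi_i}[s] \subset N(s,U)$.
\end{proof}

In particular, the l-NA monoids are exactly the right powder monoids of \cite{Rog}.

\begin{remark} \label{r:finite}
The convention that weights are infinite affects only finite monoids, and Theorem \ref{t:main} requires it. A ring or a group with at most two elements has no nontrivial automorphism, so with finite weights the estimates in (3), (8) and (9) would fail for the group $S$ of order two. For finite $S$ the estimates in (2), (4) and (5) hold under either convention: let $S$ act by left or right translations on $Y=D=M=S$.
\end{remark}

\begin{remark}
The appearance of Fact \ref{f:char} is natural. If $R$ is a compact unital ring, then its multiplicative monoid embeds into $\End(R,+)$ by left multiplication (evaluate at $1$ and use Fact \ref{f:cancel}). Thus (9) $\Rightarrow$ (1) contains the classical theorem that $R$ is totally disconnected, whose usual proof also relies on characters; see \cite[Section 5.1]{RZ}. The half-circle argument above is the familiar one showing that a compact abelian group has a discrete dual.
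\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{t:univ}}]
Let $S$ be l-NA with $w(S) \leq \kappa$. It satisfies (0), so we may choose $B$ as in Proposition \ref{p:cube}. Repeat that proof with the index set $B \times \kappa$, of cardinality $\kappa$, putting
$$
\alpha(s)(A,\xi):=(s^{-1}A,\xi), \qquad p(A,\xi):=1_A(e).
$$
This merely repeats each coordinate of $\nu$, so $\nu$ is still a topological embedding. Hence $S^{op}$ embeds into $\kappa^{\kappa}$, and $S$ embeds into $\End(\Z_2^{\kappa}) \subset C(2^{\kappa},2^{\kappa})$.

By Theorem \ref{t:main}, the first of these three monoids is r-NA and the other two are l-NA. Their weights are at most $\kappa$; for $C(2^{\kappa},2^{\kappa})$, a subbase is formed by the sets $\{f: f(U) \subset V\}$ with $U,V$ among the $\kappa$ clopen subsets of $2^{\kappa}$. The weights are not smaller than $\kappa$, because a discrete monoid of cardinality $\kappa$ satisfies (0) and may be taken as $S$.
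\end{proof}

\end{document}
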